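\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\let\e\varepsilon
\def\sS{\mathcal S}
\def\sR{\mathcal R}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\range{range}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\maxS{maxS}
\DeclareMathOperator\maxInvP{maxInvP}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{example}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\begin{document}

\title{Stoichiometric Bounds on Sensitivity in Detailed-Balance Reaction Networks}
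\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Sensitivity} of a reaction network is the peak relative response of an output concentration to a small step in an input concentration. For mass-action networks with detailed balance, de Greef, Masroor, Peletier, and Pendavingh gave a combinatorial lower bound on the largest Sensitivity that a given stoichiometry allows. We prove a corresponding upper bound that holds for all rate constants and concentrations. In particular, the maximal Sensitivity is always finite.

The gap between the two bounds is governed by a constant that depends only on the rank $r$ of the stoichiometric matrix. Its optimal value is $0$ for $r\le2$ and $e^{-2}$ for $r=3$, and in general it lies between constant multiples of $(3/2)^{r/2}$ and $2^{r/2}$. For matrices in general position, $0.06$ suffices in every rank. As consequences, we prove the bound $1+e^{-2}$ that these authors conjectured for one of their networks, and we disprove their conjecture on the Sensitivity of daisy chains.
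\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sensitivity without dissipation}
A sensory network adapts if a small change in its input produces a large temporary change in its output, and almost no permanent one. These two properties are measured by the \emph{Sensitivity} $S$ and the \emph{Precision} $P$~\cite{Ma}. De Greef, Masroor, Peletier, and Pendavingh~\cite{GMPP} showed that dissipation is not needed for either: both can be made arbitrarily large within the class of mass-action networks with detailed balance.

Their examples achieve large Sensitivity by changing the reactions as well as the parameters. For a fixed set of reactions, they characterized the supremum $\maxInvP$ of $P^{-1}$ combinatorially, and proved that the supremum $\maxS$ of $S$ satisfies
\begin{equation}\label{eq:old}
\maxS\ \ge\ M^+:=\text{the largest value of $\maxInvP$ over all subsystems}.
\end{equation}
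Their general upper bound is $S\le\sqrt{\overline c_i/\overline c_o}$, where $\overline c_i$ and $\overline c_o$ are the stationary input and output concentrations. Since this ratio is a free parameter, the bound does not even show that $\maxS$ is finite. This leaves the following question.
\begin{quote}
Q. Does stoichiometry limit the Sensitivity of a non-dissipative system, and how far can the limit lie above~\eqref{eq:old}?
\end{quote}
Two conjectures in~\cite[Section 4]{GMPP} belong to this question. The first is that a certain three-reaction network, with $M^+=1$ and a numerically observed Sensitivity of $1.13$, satisfies $S\le1+e^{-2}$. The second is that when networks are connected in series (`daisy-chained'), the Sensitivity of the chain is at most the product of the Sensitivities of the parts.

We will show that every system of rank $r$ satisfies
\[
M^+\ \le\ \maxS\ \le\ M^++\gamma_r\,(M^++M^-),
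\]
where $M^-$ is the counterpart of $M^+$ for negative responses. The best constants are $\gamma_1=\gamma_2=0$ and $\gamma_3=e^{-2}$, after which $\gamma_r$ grows exponentially. The first conjecture turns out to be true and the second false.

\subsection{Content of this paper}
Section~\ref{sec:setup} fixes notation and expresses $M^\pm$ through minors of the stoichiometric matrix. In Section~\ref{sec:averages} we show that $[-M^-,M^+]$ is the smallest interval containing all exponentially weighted time averages of the response. Section~\ref{sec:sens} contains the main result, Theorem~\ref{th:main}. There we first pass from time averages to pointwise upper bounds, and then construct the networks that give the lower bounds. Section~\ref{sec:discussion} states what remains open and discusses related work.

\section{Setup}\label{sec:setup}

\subsection{Precision and Sensitivity}
We use the framework of~\cite{GMPP}. A \emph{system} consists of finite sets $\sS$ of species and $\sR$ of reactions, a real $\sS\times\sR$ stoichiometric matrix $N$ (reactants minus products), and two distinct species $i,o$, the input and the output. Its \emph{rank} is $r=\rank N$, which we assume to be positive. A \emph{subsystem} is obtained by deleting reactions.

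Mass-action kinetics with detailed balance is parametrized by a stationary state $\overline c\in(0,\infty)^\sS$ and the equilibrium fluxes $k\in(0,\infty)^\sR$. Put
\[
d_s=1/\overline c_s,\qquad D=\diag(d),\qquad K=\diag(k),\qquad L=DNKN^T .
\]
To first order, the relative deviations from $\overline c$ solve $\dot u=-Lu$; see~\cite[Section 2.3]{GMPP}.

\begin{definition}[Response, Sensitivity, Precision]
The \emph{response} is $u_o(t)=(e^{-tL})_{oi}$. The Sensitivity and the Precision are given by
\[
S=\sup_{t\ge0}u_o(t),\qquad P^{-1}=\lim_{t\to\infty}u_o(t).
\]
The suprema of $S$ and $P^{-1}$ over all $(\overline c,k)$ are denoted by $\maxS$ and $\maxInvP$.
\end{definition}

Note that $u_o(0)=0$, so that $S\ge0$. The matrix $\widetilde L=D^{1/2}NKN^TD^{1/2}$ is symmetric and positive semidefinite of rank $r$, and $L=D^{1/2}\widetilde LD^{-1/2}$. Hence, for any function $f$ on the spectrum,
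\begin{equation}\label{eq:sym}
f(L)_{oi}=\sqrt{d_o/d_i}\;f(\widetilde L)_{oi}.
\end{equation}
We call the positive eigenvalues $\lambda_1,\dots,\lambda_r$ the \emph{relaxation rates}.

A hat denotes the Laplace transform, and an upright $\ii$ the imaginary unit. The \emph{transfer function} is the rational function given for $\Re z>0$ by
\begin{equation}\label{eq:G}
G(z)=z\,\widehat{u_o}(z)=\int_0^\infty ze^{-zt}u_o(t)\,dt=-\bigl((z+L)^{-1}L\bigr)_{oi}.
\end{equation}
For $z>0$ it is a time average of the response, and $G(0)=P^{-1}$.

\subsection{Stoichiometric gains}
We write $N[I,J]$ for the submatrix with rows $I$ and columns $J$.

\begin{definition}[Gains]\label{def:gain}
A pair $(I,J)$ with $I\subset\sS$ and $J\subset\sR$ is \emph{admissible} if $o\in I$, $|I|=|J|$, and $\det N[I,J]\ne0$. For such a pair there is a unique $x\in\R^\sR$ with
\begin{equation}\label{eq:basic}
(Nx)_o=-1,\qquad (Nx)_s=0\quad(s\in I\setminus\{o\}),\qquad x_j=0\quad(j\notin J).
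\end{equation}
The \emph{gain} of the pair is $\theta(I,J)=(Nx)_i$. We let $[-M^-,M^+]$ be the smallest interval that contains $0$ and all gains, and we put $M=M^++M^-$.
\end{definition}

A gain is the amount of input that a minimal combination of reactions consumes per unit of output produced. It vanishes if $i\in I$. If $N'$ denotes $N$ with row $o$ overwritten by row $i$, then Cramer's rule gives
\begin{equation}\label{eq:cramer}
\theta(I,J)=-\det N'[I,J]\,/\det N[I,J].
\end{equation}

\begin{example}{Example A}
The network in the first conjecture, which closes Section 4 of~\cite{GMPP}, is
\[
X_1+X_3\leftrightharpoons X_6,\qquad X_2+X_6\leftrightharpoons X_5,\qquad X_1+X_4\leftrightharpoons X_5,
\]
with input $X_1$ and output $X_6$. It has rank three, and for $x=(a,b,c)$ we have
\[
Nx=(a+c,\ b,\ a,\ c,\ -b-c,\ b-a).
\]
For $i\notin I$, the system~\eqref{eq:basic} consists of $a-b=1$ and two of the equations $a=0$, $b=0$, $c=0$, $b+c=0$. The possible solutions are $(1,0,0)$, $(0,-1,1)$, and $(0,-1,0)$, with gains $1$, $1$, and $0$. Thus $M^+=1$ and $M^-=0$.
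\end{example}

A non-zero vector in a linear space is \emph{elementary} if its support is inclusion-minimal. Theorem 3.2 of~\cite{GMPP} states that
\[
\maxInvP=\max\{w_i:\ w\text{ elementary in $\range N$ with }w_o=-1,\text{ or }w=0\}.
\]
We use this result only to match our notation with~\eqref{eq:old}.

\begin{lemma}[Gains and subsystems]
The number $M^+$ of Definition~\ref{def:gain} is the largest value of $\maxInvP$ over all subsystems.
\end{lemma}

\begin{proof}
If $(I,J)$ is admissible, the solutions of the homogeneous equations in~\eqref{eq:basic} form a line. Hence $w=Nx$ is elementary in the range of the subsystem with reactions $J$.

Conversely, let $w$ be elementary in the range of a subsystem, with $w_o=-1$, and let $J$ index a basis among the columns of that subsystem. Every vector in the range that vanishes where $w$ does is a multiple of $w$. The rows of $N[\sS,J]$ at the zeros of $w$ therefore have rank $|J|-1$. Taking $|J|-1$ independent ones together with row $o$, we obtain an admissible pair with gain $w_i$.
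\end{proof}

\section{Results: Time averages of the response}\label{sec:averages}

The combinatorial description of the long-time limit in~\cite{GMPP} extends to the whole transfer function on the positive axis.

\begin{theorem}[Sharp bounds on time averages]\label{th:avg}
For all $(\overline c,k)$ and all $z>0$ we have $-M^-\le G(z)\le M^+$. Neither bound can be improved for any system.
\end{theorem}

Since $S\ge G(z)$, this contains~\eqref{eq:old}. The proof writes $G(z)$ as an average of gains, by a Cauchy--Binet argument that is familiar from weighted least squares~\cite{BT}. For $|I|=|J|$ define
\[
W(I,J)=\prod_{s\in I}d_s\ \prod_{j\in J}k_j\ \cdot\det N[I,J]^2,\qquad W(\emptyset,\emptyset)=1 .
\]
For $z>0$ let $\Prob_z$ be the probability distribution on such pairs that is proportional to $W(I,J)z^{-|I|}$. Let $\Theta$ be the random variable that equals $\theta(I,J)$ on admissible pairs and $0$ on all others.

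\begin{lemma}[Determinantal formulas]\label{lem:det}
Let $z>0$ and $H=\widetilde L(z+\widetilde L)^{-1}$. Then
\begin{gather}
\sum_{|I|=|J|}W(I,J)\,z^{-|I|}=\det(1+L/z),\qquad G(z)=\E_z\Theta,\label{eq:mean}\\
\Prob_z(s\in I)=H_{ss},\qquad \Prob_z(i,o\in I)=H_{ii}H_{oo}-H_{io}^2 .\label{eq:marg}
\end{gather}
\end{lemma}

\begin{proof}
Let $N_\tau=(1+\tau e_oe_i^T)N$. Expansion in principal minors and the Cauchy--Binet formula give
\[
\det(1+z^{-1}DNKN_\tau^T)=\sum_{|I|=|J|}z^{-|I|}\prod_{s\in I}d_s\prod_{j\in J}k_j\cdot\det N[I,J]\,\det N_\tau[I,J].
\]
By~\eqref{eq:cramer} the right-hand side is $\sum W z^{-|I|}(1-\tau\Theta)$. By the formula for rank-one perturbations and~\eqref{eq:G}, the left-hand side is
\[
\det(1+L/z+\tau Le_ie_o^T/z)=\det(1+L/z)\,(1-\tau G(z)).
\]
Comparing coefficients of $\tau$ proves~\eqref{eq:mean}. Next, $\sum_JW(I,J)=\det\widetilde L[I,I]$. Hence for $Y=\diag(y)$,
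\[
\E_z\prod_{s\in I}(1+y_s)=\frac{\det(1+(1+Y)\widetilde L/z)}{\det(1+\widetilde L/z)}=\det(1+YH),
\]
and~\eqref{eq:marg} follows by comparing the coefficients of $y_s$ and $y_iy_o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:avg}]
The bounds follow from~\eqref{eq:mean}. Given an admissible pair $(I,J)$, first let $d_s\to0$ for $s\notin I$ and $k_j\to0$ for $j\notin J$, and then let $z\to0$. The distribution $\Prob_z$ concentrates on $(I,J)$, so that $G(z)\to\theta(I,J)$. Finally, $G(z)\to0$ as $z\to\infty$.
\end{proof}

\section{Results: Properties of the Sensitivity}\label{sec:sens}

The response itself can leave the interval that contains its averages. The main theorem says by how much.

\begin{theorem}[Two-sided bounds on maximal Sensitivity]\label{th:main}
Let $\gamma_r$ be the smallest non-negative number such that all systems of rank at most $r$ satisfy
\begin{equation}\label{eq:main}
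M^+\ \le\ \maxS\ \le\ M^++\gamma_r\,(M^++M^-).
\end{equation}
Then $\gamma_1=\gamma_2=0$ and $\gamma_3=e^{-2}$, and there is an absolute constant $\kappa>0$ such that
\[
\kappa\,(3/2)^{r/2}\ \le\ \gamma_r\ \le\ 2^{r/2+1}\qquad\text{for all }r\ge3 .
\]
\end{theorem}

In particular, $\maxS=M^+$ for every system of rank one or two. The upper bounds on $\gamma_r$ are proved in Section~\ref{ss:upper}, and the lower bounds in Section~\ref{ss:lower}.

\begin{corollary}[Integer stoichiometry]\label{cor:int}
If $N$ has integer entries and its columns have Euclidean norm at most $B$, then $\maxS\le5(\sqrt2B)^r$. If every reaction has at most two molecules on each side, then $\maxS\le5\cdot4^r$.
\end{corollary}

\begin{proof}
By~\eqref{eq:cramer}, a non-zero gain is, up to sign, a quotient of two minors of $N$ of order at most $r$. Hadamard's inequality gives $M^\pm\le B^r$, and so $\maxS\le(1+2^{r/2+2})B^r$. In the second case we may take $B=\sqrt8$.
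\end{proof}

A chain of $r$ reactions $2X_j\leftrightharpoons X_{j+1}$ has the gain $2^r$. The number of independent bimolecular reactions needed to reach a large Sensitivity $S$ is therefore of exact order $\log S$.

\subsection{Upper bounds}\label{ss:upper}
We need more than the values of $G$ on the positive axis. Formula~\eqref{eq:mean} also compares the numerator and the denominator of $G$ coefficient by coefficient, and the denominator has real roots. The next lemma exploits these two facts. Define
\[
\beta_0=\beta_1=0,\qquad\beta_2=e^{-2},\qquad\beta_m=\sum_{l=1}^m2^{(l-1)/2}\quad(m\ge3).
\]

\begin{lemma}\label{lem:filter}
Let $b(z)=\prod_{l=1}^m(z+\mu_l)=\sum_{n=0}^mb_nz^n$ with all $\mu_l>0$, and let $\theta_0,\dots,\theta_m\in[-M^-,M^+]$. Define $v$ by
\[
z\,\widehat v(z)=\Phi(z):=\frac{1}{b(z)}\sum_{n=0}^m\theta_nb_nz^n .
\]
Then $-M^--\beta_mM\le v(t)\le M^++\beta_mM$ for all $t\ge0$.
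\end{lemma}

\begin{proof}
By symmetry it suffices to prove the upper bound.

\emph{The case $m\le2$.} Define $f_n$ by $z\widehat f_n=b_nz^n/b$. Then $\sum_nf_n=1$, so that
\[
v=M^+-\sum_n(M^+-\theta_n)f_n,\qquad 0\le M^+-\theta_n\le M .
\]
If $m\le1$, all $f_n$ are non-negative. If $m=2$, then $f_0$ and $f_1$ are convolutions of non-negative functions. For $\mu_1\ne\mu_2$ the mean value theorem gives a $\xi>0$ with
\[
f_2(t)=\frac{\mu_1e^{-\mu_1t}-\mu_2e^{-\mu_2t}}{\mu_1-\mu_2}=(1-\xi t)e^{-\xi t}\ge-e^{-2}.
\]
For $\mu_1=\mu_2$ the last expression holds with $\xi=\mu_1$. This proves the claim for $m\le2$.

\emph{The case $m\ge3$.} With $a_l=z/(z+\mu_l)$ we have $\Phi(z)=F(a_1,\dots,a_m)$, where
\[
F(a)=\sum_{E\subset\{1,\dots,m\}}\theta_{|E|}\prod_{l\in E}a_l\prod_{l\notin E}(1-a_l).
\]
The polynomial $F$ is affine in each variable. Since $|\theta_{n+1}-\theta_n|\le M$, it satisfies
\[
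|\partial_lF(a)|\le M\prod_{l'\ne l}\bigl(|a_{l'}|+|1-a_{l'}|\bigr).
\]
Let $z=\ii\omega$ with $\omega>0$. Then $|a_l|^2+|1-a_l|^2=1$, so each factor in this product is at most $\sqrt2$. The factor equals $1$ if $a_l$ is replaced by $\Re a_l\in[0,1]$. Start from the real number $F(\Re a_1,\dots,\Re a_m)$ and replace $\Re a_l$ by $a_l$ for $l=1,\dots,m$ in turn. This gives
\begin{equation}\label{eq:im}
|\Im\Phi(\ii\omega)|\le M\sum_{l=1}^m2^{(l-1)/2}\,|\Im a_l|=M\sum_{l=1}^m2^{(l-1)/2}\frac{\omega\mu_l}{\omega^2+\mu_l^2}.
\end{equation}
Since $\Phi(0)=\theta_0$, the function $v-\theta_0$ decays exponentially. Its cosine transform is
\[
\Re\frac{\Phi(\ii\omega)-\theta_0}{\ii\omega}=\frac{\Im\Phi(\ii\omega)}{\omega},
\]
which is integrable by~\eqref{eq:im}. Fourier inversion and $\int_0^\infty\mu(\omega^2+\mu^2)^{-1}d\omega=\pi/2$ now yield
\[
v(t)=\theta_0+\frac2\pi\int_0^\infty\Im\Phi(\ii\omega)\,\frac{\cos\omega t}{\omega}\,d\omega\le M^++\beta_mM .\qedhere
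\]
\end{proof}

A direct application of the lemma would have $m=r$. The symmetry of $\widetilde L$ allows us to remove one relaxation rate, and this is what makes the bound exact for $r\le3$.

\begin{theorem}[Pointwise bounds on the response]\label{th:upper}
In a system of rank $r$, for all $(\overline c,k)$ and all $t\ge0$,
\[
-M^--\beta_{r-1}M\le u_o(t)\le M^++\beta_{r-1}M .
\]
\end{theorem}

\begin{proof}
Put $q(z)=z^r\det(1+L/z)=\prod_{l=1}^r(z+\lambda_l)$ and
\[
h(z)=\sum_{(I,J)\text{ admissible}}W(I,J)\,z^{r-|I|},\qquad
p(z)=\sum_{(I,J)\text{ admissible}}\theta(I,J)\,W(I,J)\,z^{r-|I|}.
\]
These two polynomials have degree at most $r-1$. Each coefficient of $p$ is the corresponding coefficient of $h$ multiplied by an average of gains. Thus $p=Th$, where $T$ is a linear map of the form $z^n\mapsto\theta_nz^n$ with $\theta_0,\dots,\theta_{r-1}\in[-M^-,M^+]$.

By Lemma~\ref{lem:det} we have $G=p/q$ and
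\[
\frac{h(z)}{q(z)}=\Prob_z(o\in I)=H_{oo}=\sum_{l=1}^r\pi_l\frac{\lambda_l}{z+\lambda_l}.
\]
Here the $\pi_l$ are the squared $o$-components of orthonormal eigenvectors of $\widetilde L$, so that $\pi_l\ge0$ and $\sum_l\pi_l\le1$. With $q_l=q/(z+\lambda_l)$ this reads $h=\sum_l\pi_l\lambda_lq_l$. Applying $T$ and dividing by $q$, we find
\[
G(z)=\sum_{l=1}^r\pi_l\,\frac{\lambda_l}{z+\lambda_l}\,\frac{(Tq_l)(z)}{q_l(z)} .
\]
Define $v_l$ by $z\widehat v_l=Tq_l/q_l$. Then
\[
u_o(t)=\sum_{l=1}^r\pi_l\int_0^t\lambda_le^{-\lambda_l(t-\tau)}v_l(\tau)\,d\tau .
\]
By Lemma~\ref{lem:filter} with $m=r-1$, each $v_l$ takes values in the asserted interval. That interval contains $0$, and the weights in the last formula are non-negative with total mass at most one.
\end{proof}

The sequence $\beta_m$ is non-decreasing, and $\beta_{r-1}\le2^{r/2}/(2-\sqrt2)<2^{r/2+1}$. Theorem~\ref{th:upper} therefore gives all the upper bounds in Theorem~\ref{th:main}.

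\medskip
The growth of $\gamma_r$ is caused by vanishing minors. The hypothesis of the next theorem holds for almost every real matrix of a given size, although sparse networks do not satisfy it. The proof uses a variance identity of the kind known for volume sampling~\cite{DW}.

\begin{theorem}[Upper bound in general position]\label{th:generic}
If all minors of $N$ of order at most $r$ are non-zero, then
\[
\maxS\le M^++\frac{\sqrt5-2}{4}\,M\le M^++0.06\,M .
\]
\end{theorem}

\begin{proof}
Fix $t>0$ and put $z=1/t$ and $g=G(z)$. By hypothesis, every pair with $o\in I$ and $|I|=|J|\le r$ is admissible. If moreover $i\notin I$, then~\eqref{eq:cramer} gives
\[
\theta(I,J)^2\,W(I,J)=\frac{d_o}{d_i}\,W\bigl((I\setminus\{o\})\cup\{i\},J\bigr).
\]
Summing and using~\eqref{eq:marg}, we get
\[
\E_z\Theta^2=\frac{d_o}{d_i}\,\Prob_z(i\in I,\ o\notin I)=\frac{d_o}{d_i}\bigl(H_{ii}(1-H_{oo})+H_{io}^2\bigr).
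\]
Since $g=-\sqrt{d_o/d_i}\,H_{oi}$, it follows that $\Var\Theta=(d_o/d_i)H_{ii}(1-H_{oo})$.

For $\xi\ge0$ the Cauchy--Schwarz inequality gives
\[
0\le\frac1{1+\xi}-e^{-\xi}=\frac1{1+\xi}\int_0^\xi ye^{-y}\,dy\le\frac{\sqrt\xi}{2(1+\xi)} .
\]
Let $(\psi^l)$ be an orthonormal eigenbasis of $t\widetilde L$, with eigenvalues $\xi_l\ge0$. By~\eqref{eq:sym} and Cauchy--Schwarz again,
\[
|u_o(t)-g|\le\frac12\sqrt{\frac{d_o}{d_i}}\sum_l|\psi^l_i\psi^l_o|\frac{\sqrt{\xi_l}}{1+\xi_l}
\le\frac12\sqrt{\frac{d_o}{d_i}H_{ii}(1-H_{oo})}=\frac12\sqrt{\Var\Theta}.
\]
With $g_0=M^+-M/2$ we have $|\Theta-g_0|\le M/2$, so that $\Var\Theta\le M^2/4-(g-g_0)^2$. Therefore
\[
u_o(t)\le g_0+(g-g_0)+\tfrac12\sqrt{M^2/4-(g-g_0)^2}\le g_0+\tfrac{\sqrt5}4M .\qedhere
\]
\end{proof}

\begin{remark}[Concentration ratios]
The matrix $e^{-t\widetilde L}-\frac12$ has norm at most $\frac12$. Hence~\eqref{eq:sym} improves the upper bound of~\cite{GMPP} to $S\le\frac12\sqrt{\overline c_i/\overline c_o}$. The factor $\frac12$ is optimal: by~\eqref{eq:mean}, the reaction $nX_i\leftrightharpoons X_o$ with $\overline c_i=n^2\overline c_o$ has $P^{-1}=n/2$.
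\end{remark}

\subsection{Intermezzo: graded parameters}
For the lower bounds we choose parameters for which $G$ is computed by a triangular linear system. The identity $(z+L)^{-1}DN=DN(z+KN^TDN)^{-1}$ and~\eqref{eq:G} show that
\begin{equation}\label{eq:normal}
G(z)=(Nx)_i,\qquad\text{where}\quad(zK^{-1}+N^TDN)\,x=-N^TDe_o .
\end{equation}
To each species $s$ and each reaction $j$ we attach an affine function of $x$ and a factor:
\[
\phi_s(x)=(Nx)_s+\delta_{so},\quad\nu_s=1,\qquad\qquad\phi_j(x)=x_j,\quad\nu_j=z .
\]
The equation for $x$ in~\eqref{eq:normal} says that the gradient of $\sum_sd_s\nu_s\phi_s^2+\sum_jk_j^{-1}\nu_j\phi_j^2$ vanishes.

\begin{lemma}[Triangular limit]\label{lem:graded}
Let $|\sR|=r$, and let $y_1,\dots,y_r$ be linear coordinates on $\R^\sR$. Give each $e\in\sS\cup\sR$ a level $\ell(e)\in\{1,\dots,r+1\}$. Suppose that for each $n\le r$ the functions $\phi_e$ of level $n$ depend only on $y_1,\dots,y_n$, and that at least one of them depends on $y_n$. Put $\overline c_s=\e^{-\ell(s)}$ and $k_j=\e^{-\ell(j)}$. Then for $\Re z>0$ the solution of~\eqref{eq:normal} converges, as $\e\to0$, to the unique solution of
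\begin{equation}\label{eq:tri}
\sum_{\ell(e)=n}\nu_e\,\phi_e\,\frac{\partial\phi_e}{\partial y_n}=0,\qquad n=1,\dots,r.
\end{equation}
The same holds at $z=0$ if~\eqref{eq:tri} is non-singular there.
\end{lemma}

\begin{proof}
The $y_n$-component of the gradient equation is $\sum_e\e^{\ell(e)}\nu_e\phi_e\,\partial\phi_e/\partial y_n=0$, and terms of level below $n$ do not contribute. After division by $\e^n$, the coefficients converge to those of~\eqref{eq:tri}. That system is triangular, and for $\Re z>0$ its diagonal entries $\sum_{\ell(e)=n}\nu_e(\partial\phi_e/\partial y_n)^2$ have positive real part.
\end{proof}

A large value of $G$ at a complex point forces a large Sensitivity.

\begin{lemma}\label{lem:test}
If $z=\eta+\ii\omega$ with $\eta>0$, then $2S\ge G(\eta)+\eta\,|G(z)|/|z|$.
\end{lemma}

\begin{proof}
Choose $\sigma$ with $|\sigma|=1$ and $\sigma G(z)/z\ge0$. The right-hand side is the integral of $u_o$ against $\eta e^{-\eta t}(1+\Re(\sigma e^{-\ii\omega t}))$. This weight is non-negative with mass at most $2$, and $S\ge0$.
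\end{proof}

\subsection{Lower bounds}\label{ss:lower}
The \emph{daisy chain} of two systems on disjoint sets of species is obtained by identifying the output of the first with the input of the second. Gains behave as the conjecture on chains would suggest.

\begin{lemma}[Gains of a chain]\label{lem:chain}
Every non-zero gain of a daisy chain is the product of a gain of the first system and a gain of the second.
\end{lemma}

\begin{proof}
Let $(I,J)$ have gain $\theta\neq0$, and split the solution of~\eqref{eq:basic} as $x=(x^1,x^2)$ according to the two systems. Both parts are non-zero. The shared species $s$ belongs to $I$, since otherwise $(0,x^2)$ would be a second solution.

Remove the equations of $s$ and $o$ from~\eqref{eq:basic}. The remaining equations are independent and homogeneous, and they decouple. Their solution space is a two-dimensional product $U_1\times U_2$, so $U_1$ and $U_2$ are the lines spanned by $x^1$ and $x^2$. Thus $x^2$ belongs to an admissible pair of the second system, with some gain $\theta_2$. We have $\theta_2\ne0$, again because $(0,x^2)$ is not a solution. The equation of $s$ now shows that $x^1/\theta_2$ belongs to an admissible pair of the first system, with gain $\theta/\theta_2$.
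\end{proof}

The Sensitivity behaves differently.

\begin{theorem}[The two conjectures]\label{th:conj}
\leavevmode
\begin{enumerate}
\item The network of Example A has $\maxS=1+e^{-2}$.
\item The daisy chain of $m$ copies of this network has $M^+=1$ and $M^-=0$, but $\maxS\ge\kappa_1(1.15)^m$ with an absolute constant $\kappa_1>0$.
\end{enumerate}
\end{theorem}

Since $1.15>1+e^{-2}$, a long chain has parameters for which its Sensitivity exceeds the product of the Sensitivities of its parts, whatever parameters the parts are given. The ratio is exponentially large in $m$. These chains conserve mass, and all their reactions have the form $A+B\leftrightharpoons C$.

\begin{proof}
Number the copies $n=0,\dots,m-1$, starting at the output, so that $X_1$ of copy $n$ is $X_6$ of copy $n+1$. Write $(a_n,b_n,c_n)$ for the part of $x$ in copy $n$, and name the reactions accordingly. We apply Lemma~\ref{lem:graded} with the following data for copy $n$:
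\[
\begin{array}{c|cccc}
\text{level}&3n+1&3n+2&3n+3&3n+4\\\hline
\text{species}&X_6&X_2&X_5&X_1,X_3,X_4\\
\text{reaction}&&a_n&c_n&b_n\\
\text{coordinate}&b_n-a_n&b_n&c_n&
\end{array}
\]
Put $g_0=1$ and $g_{n+1}=a_n+c_n$. Then~\eqref{eq:tri} reads
\[
b_n-a_n+g_n=0,\qquad za_n+b_n=0,\qquad zc_n+b_n+c_n=0 .
\]
Hence $a_n=g_n/(1+z)$ and $c_n=zg_n/(1+z)^2$. As $\e\to0$, therefore,
\begin{equation}\label{eq:Gamma}
G(z)\to g_m=\Gamma(z)^m\quad(\Re z>0),\qquad\text{where}\quad\Gamma(z)=\frac{1+2z}{(1+z)^2}.
\end{equation}

(1) Theorem~\ref{th:upper} gives $\maxS\le1+e^{-2}$. For the converse, take $m=1$ and note that $\Gamma=z\widehat v$ with $v(t)=1+(t-1)e^{-t}$. By Theorem~\ref{th:upper} the responses are bounded uniformly in $\e$, and the functions $e^{-zt}$, $z>0$, span a dense subspace of $L^1(0,\infty)$. So~\eqref{eq:Gamma} implies that $u_o\to v$ weakly-$*$ in $L^\infty(0,\infty)$. Consequently $\liminf_{\e\to0}S\ge\sup v=v(2)=1+e^{-2}$.

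(2) By Lemma~\ref{lem:chain} and induction, all gains of the chain lie in $\{0,1\}$. Since $\Gamma>0$ on the positive axis, Theorem~\ref{th:avg} and~\eqref{eq:Gamma} show that $M^+=1$. Next,
\[
|\Gamma(\ii/\sqrt2)|=2/\sqrt3>1.15,
\]
so we can fix $z$ with $\Re z>0$ and $|\Gamma(z)|>1.15$. Lemma~\ref{lem:test} and~\eqref{eq:Gamma} give the claim with $\kappa_1=\Re z/(2|z|)$.
\end{proof}

Part (1) shows that $\gamma_3=e^{-2}$.

\begin{remark}[Sharpness for all $M^\pm$]
Given $A^+,A^-\ge0$, replace the input row of Example A by $A^++A^-$ times itself plus $A^-$ times the output row. The gains $1$ and $0$ of the pairs with $i\notin I$ become $A^+$ and $-A^-$, so that $M^\pm=A^\pm$. The input has level $r+1$, so~\eqref{eq:tri} is unchanged and $G\to M\Gamma-M^-$. The proof of part (1) then gives $\maxS=M^++e^{-2}M$. Thus in rank three the upper bound in~\eqref{eq:main} is attained for every value of $(M^+,M^-)$. In particular, $M^-$ cannot be omitted from it.
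\end{remark}

Faster growth is obtained by coupling each stage to two earlier ones.

\begin{example}{Example B}
Consider the $r$ binding reactions
\[
X+Y_j+Y_{j+1}+2Y_{j+2}+\dots+2Y_r\leftrightharpoons Z_j,\qquad j=1,\dots,r,
\]
where terms with an index above $r$ are omitted. The input is $X$ and the output is $Y_1$. The system conserves mass and has rank $r$. In the coordinates $y_j=x_1+\dots+x_j$, with $y_0=y_{-1}=0$, we have
\[
(Nx)_X=y_r,\qquad(Nx)_{Y_j}=y_j+y_{j-2},\qquad-(Nx)_{Z_j}=x_j=y_j-y_{j-1}.
\]
\end{example}

\begin{theorem}[Exponential overshoot]\label{th:exp}
Example B has $M^\pm\le1$. It admits parameters depending on $\e>0$ such that, as $\e\to0$,
\begin{enumerate}
\item $\liminf S\ge\kappa_2(3/2)^{r/2}-1$, with an absolute constant $\kappa_2>0$;
\item all relaxation rates tend to $1$;
\item $P^{-1}\to0$ if $r$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
Each equation in~\eqref{eq:basic} has one of the forms
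\[
y_1=-1,\qquad y_j=y_{j-1},\qquad y_j=-y_{j-2},\qquad y_r=0.
\]
If $(y_j)$ solves such a system, then so does $(\sign y_j)$. By uniqueness the two agree, so every gain lies in $\{-1,0,1\}$.

Give reaction $j$ and species $Y_j$ the level $j$, and give $X$ and all $Z_j$ the level $r+1$. By Lemma~\ref{lem:graded}, $G(z)\to y_r$, where
\begin{equation}\label{eq:rec}
y_0=0,\qquad(1+z)y_1=-1,\qquad(1+z)y_j=zy_{j-1}-y_{j-2}\quad(j\ge2).
\end{equation}
The lemma also applies at $z=0$, where $y_j=0$ for even $j$. This proves (3).

The change from $x$ to $y$ has determinant one, and dividing the $j$-th equation by $\e^j$ means multiplying it by $k_j$. So the determinant of the rescaled system in the proof of Lemma~\ref{lem:graded} is
\[
\det K\,\det(zK^{-1}+N^TDN)=\prod_{l=1}^r(z+\lambda_l).
\]
It converges to $(1+z)^r$, which proves (2).

For (1), choose $\zeta\in\mathbb C$ with $|\zeta|^2=3/2$ and $\Re\zeta=2/3$, and put $z=(1+\zeta^2)/(\zeta-\zeta^2)$. Then $\zeta$ is a root of the characteristic equation $(1+z)\zeta^2-z\zeta+1=0$ of~\eqref{eq:rec}. Moreover,
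\[
|\zeta-\zeta^2|^2\,\Re z=(1+|\zeta|^2)\Re\zeta-2(\Re\zeta)^2+|\zeta|^2-|\zeta|^4=\tfrac53-\tfrac89-\tfrac34=\tfrac1{36}>0 .
\]
The other root is $\zeta'=1/((1+z)\zeta)$, and so $|\zeta'|<1$. Solving~\eqref{eq:rec}, we find
\[
|y_r|=\frac{|\zeta^r-\zeta'^r|}{|1+z|\,|\zeta-\zeta'|}\ge\frac{1-\sqrt{2/3}}{|1+z|\,|\zeta-\zeta'|}\,(3/2)^{r/2}.
\]
The point $z$ does not depend on $r$, and $G(\Re z)\ge-1$ by Theorem~\ref{th:avg}. Now (1) follows from Lemma~\ref{lem:test}.
\end{proof}

Applying~\eqref{eq:main} to Example B gives $1+2\gamma_r\ge\kappa_2(3/2)^{r/2}-1$. Together with $\gamma_r\ge\gamma_3=e^{-2}$ for $r\ge3$, this yields $\gamma_r\ge\kappa(3/2)^{r/2}$. The proof of Theorem~\ref{th:main} is complete.

\section{Summary and Discussion}\label{sec:discussion}

\subsection{Summary}
Under detailed balance, stoichiometry limits Sensitivity. More precisely:
\begin{enumerate}
\item The extreme gains give sharp bounds on the exponentially weighted time averages of the response (Theorem~\ref{th:avg}).
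\item The maximal Sensitivity is finite. It equals the lower bound of~\cite{GMPP} in rank at most two, and in general exceeds it by at most $\gamma_r(M^++M^-)$, where $\gamma_3=e^{-2}$ and $\gamma_r$ grows exponentially (Theorem~\ref{th:main}).
\item In general position the constant is independent of the rank (Theorem~\ref{th:generic}).
\item The conjectured value $1+e^{-2}$ is correct, and the daisy-chain conjecture is false (Theorem~\ref{th:conj}).
\end{enumerate}

\subsection{Discussion}\leavevmode

\emph{What remains open.} We have not determined $\gamma_r$ for $r\ge4$, nor the exact base of its growth, which our bounds place between $\sqrt{3/2}\approx1.22$ and $\sqrt2\approx1.41$. The base in Lemma~\ref{lem:filter} cannot be lowered. Indeed, for $\mu_l=1$ and $\theta_n=\cos(n\pi/2)$ one has $|\Phi(\ii)|=2^{m/2-1}$, and the argument of Lemma~\ref{lem:test} applies at points near $\ii$. A smaller base for networks would require further restrictions on the coefficients $\theta_n$ that a real matrix of rank $r$ can produce.

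\medskip
\emph{Role of time scales.} It is suggested in~\cite{GMPP} that good adaptation requires large stoichiometry or large ratios of time scales. Theorem~\ref{th:main} shows that the first is always necessary, in the form of a large gain or a large rank, and that no choice of time scales can replace it. Conversely, Theorem~\ref{th:exp} combines arbitrarily high Sensitivity and Precision with nearly equal relaxation rates. The concentrations and equilibrium fluxes in that example do span many orders of magnitude.

\medskip
\emph{Why daisy chains fail to multiply.} The peak of the step response of Example A is $1+e^{-2}$, but the network amplifies an oscillation of the right frequency by the larger factor $2/\sqrt3$. In a long chain of copies tuned to the same frequency, it is this second factor that accumulates.

\subsection{Comparison with earlier work}
The definitions, the characterization of $\maxInvP$, the bound~\eqref{eq:old}, and Example A are due to~\cite{GMPP}. Other structural results for equilibrium networks concern stationary responses. Shinar, Alon, and Feinberg~\cite{SAF} bound stationary sensitivities from below. Akef, Sung, Vanguri, and Soloveichik~\cite{ASVS} prove structural and thermodynamic limits on stationary amplification. Franco and Vel\'azquez~\cite{FV} show that robust adaptation in closed systems requires a factorization property of the conservation laws. We are not aware of an earlier bound on the transient peak, for general networks, in terms of stoichiometry alone.

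Several of our tools are classical. Weighted least-squares solutions are averages of basic solutions~\cite{BT}, and scaled projections are bounded uniformly in the weights~\cite{Stewart,Todd}; Theorem~\ref{th:upper} can be read as an analogue of the latter fact for the semigroup $e^{-tL}$. The distribution $\Prob_z$ is a form of volume sampling~\cite{DW}. The coefficientwise comparison of numerator and denominator is the counterpart of the Fialkow--Gerst conditions for resistor--capacitor networks~\cite{FG}, where it is also well known that a passive network can amplify oscillating signals.

\end{document}
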